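\documentclass[oneside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Ind}{\operatorname{Ind}}
\title{Perfect profinite groups satisfying Hilbert 90}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct perfect profinite groups of cohomological dimension $2$ which satisfy formal Hilbert 90 at every prime, and whose Sylow subgroups are Demushkin groups of any given infinite rank. It follows that Hilbert 90 does not formally imply the existence of solvable splitting fields for Brauer classes, even for classes of order $2$. The Smoothness Conjecture for pro-$2$ groups is not settled here.
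\end{abstract}

\section*{Introduction}
Let $G$ be a profinite group. We say that $G$ \textit{satisfies Hilbert 90} if for every open subgroup $U$ and all $m\mid n$, the map
\[H^1(U,\Z/n)\to H^1(U,\Z/m)\]
is onto. Equivalently, every open subgroup has a torsion-free abelianization. Throughout, $\Z/n$ and $\Q/\Z$ carry the trivial action, and a profinite group is \textit{perfect} if it has no nontrivial finite abelian continuous quotient.

Let $F$ be a field of characteristic $0$ containing all roots of unity. By Kummer theory its absolute Galois group $G_F$ satisfies Hilbert 90, and $H^2(G_F,\Q/\Z)$ is the Brauer group of $F$. The theorem of Merkurjev and Suslin \cite{MS} says that $H^2(G_F,\Z/n)$ is generated by \textit{symbols}, that is, by cup products of classes of degree $1$. In particular every Brauer class has a solvable splitting field, and so
\begin{equation}\label{star}
\text{if $G_F$ is perfect, then $H^2(G_F,\Z/n)=0$ for all $n$.}
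\end{equation}

Pro-$p$ groups satisfying Hilbert 90 were introduced by W\"urfel \cite{Wu}, who called them absolutely torsion-free. The condition was later extended to twisted coefficients by De Clercq and Florence \cite{DF} and by Quadrelli and Weigel \cite{QW}. De Clercq and Florence proposed to deduce the surjectivity of the norm residue map from it. Their Smoothness Conjecture \cite[Conjecture 14.25]{DF} predicts that every mod $p$ cohomology class of such a group is a sum of corestrictions of products of classes of degree $1$. It has been verified for solvable pro-$p$ groups \cite{Qu} and for right-angled Artin pro-$p$ groups \cite{SZ}, among others. For a field, the corestrictions are then removed by the norm maps of Milnor $K$-theory.

Our aim was to decide the conjecture for pro-$2$ groups, and we fall short of it. What we settle is a smaller question, which we have not found stated in print: is \eqref{star} a formal consequence of Hilbert 90? It is easy to give metabelian groups which satisfy Hilbert 90 and whose $H^2$ is not generated by symbols. It is also easy to violate \eqref{star} at one odd prime (see Remark \ref{easy}). Such examples say nothing about \eqref{star} at the prime $2$. We show that the answer is negative at all primes at once, even if the conclusion of the Smoothness Conjecture is added to the hypotheses.

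The first section collects the background. In the second we build perfect groups satisfying Hilbert 90 as limits of towers of extensions, and in the third we compute their cohomology. Together they give the following.

\begin{thm}\label{main}
Let $\mu$ be an infinite cardinal and $N$ a positive integer. There is a profinite group $G$ of weight $\mu$ such that:
\begin{enumerate}
\item $G$ is perfect and satisfies Hilbert 90.
\item $\cd_p(G)=2$ for every prime $p$, and $H^2(U,\Z/n)\cong\Z/n$ for every open subgroup $U$ and every $n$.
\item $H^i(U,\Z/n)\to H^i(U,\Z/m)$ is onto for every open $U$, every $i$ and all $m\mid n$.
\item Every Sylow subgroup of $G$ is a Demushkin group of rank $\mu$.
\item $G$ has no proper open subgroup of index at most $N$.
\end{enumerate}
If $\mu=\aleph_0$, then every Sylow subgroup of $G$ is an absolute Galois group.
\end{thm}

The class which survives can be prescribed:

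\begin{thm}\label{prescribed}
Let $\mu$ be an infinite cardinal, let $Q$ be a perfect profinite group of weight at most $\mu$, and let $c\in H^2(Q,\Q/\Z)$. There is an epimorphism $G\to Q$ such that $G$ has weight $\mu$ and properties 1--4 above, and the inflation of $c$ to $G$ has the same order as $c$.
\end{thm}

The last section deals with the splitting of cohomology classes. There we show that our groups satisfy the conclusion of the Smoothness Conjecture, while failing a very elementary property of fields:

\begin{cor}\label{icosahedral}
There are a perfect profinite group $G$ satisfying Hilbert 90 and a continuous homomorphism $G\to\operatorname{PGL}_2(\C)$, with image $A_5$, whose lifting obstruction in $H^2(G,\Q/\Z)$ is nonzero.
\end{cor}

Over a field containing $\C$, such an obstruction is the class of a quaternion algebra, so it is split by an extension of degree at most $2$. The group in Corollary \ref{icosahedral} has no open subgroup of index $2$.

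Our tower is a group-theoretic form of the towers of generic splitting fields of Merkurjev \cite{Me} and of Min\'a\v{c} and Ware \cite{MW}. The additional ingredient is Lemma \ref{perfect step}, which keeps the tower perfect.

\section*{Theoretical background}
All subgroups are closed, and all homomorphisms and actions are continuous. The weight of an infinite profinite group is the number of its open normal subgroups. We write $M_G$ for the coinvariants of a $G$-module $M$. If $M$ is finite, then $M_G$ is the Pontryagin dual of $\Hom_G(M,\Q/\Z)$. We use the standard facts on the cohomology of profinite groups freely; see \cite{NSW}.

Let $M$ be a finite $G$-module and let
\[1\to M\to E\to G\to 1\]
be the extension with class $e\in H^2(G,M)$. The inflation of $e$ to $E$ is zero. The five-term sequence, together with the description of the transgression in \cite[Theorem 2.4.4]{NSW}, gives:

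\begin{lem}\label{kernel}
The kernel of $\operatorname{Inf}:H^2(G,\Q/\Z)\to H^2(E,\Q/\Z)$ is
\[\{f_*e : f\in\Hom_G(M,\Q/\Z)\}.\]
\end{lem}

The following notion keeps track of the classes we wish to preserve.

\begin{defn}
A \textit{marked group} is a pair $(G,\lambda)$, where $G$ is a profinite group and $\lambda:H^2(G,\Q/\Z)\to\Q/\Z$ is a homomorphism. A \textit{cover} of $(G,\lambda)$ is a marked group $(G',\lambda')$ with an epimorphism $G'\to G$ such that $\lambda'\circ\operatorname{Inf}=\lambda$.

For a finite $G$-module $M$ we define $\lambda_M:H^2(G,M)\to M_G$ by
\[f(\lambda_M(e))=\lambda(f_*e)\qquad\text{for all } f\in\Hom_G(M,\Q/\Z).\]
We call $(G,\lambda)$ \textit{saturated} if $\lambda_M$ is injective for every finite $M$.
\end{defn}

The maps $\lambda_M$ are natural in $M$. They also commute with inflation to a cover, under the identification $M_{G'}=M_G$.

Let $U\leq G$ be open and let $L$ be a finite $U$-module. We have $H^2(U,L)=H^2(G,\Ind_U^GL)$ by Shapiro's lemma, and $(\Ind_U^GL)_G=L_U$. So $\l$ induces maps
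\[\lambda^U_L:H^2(U,L)\to L_U,\]
natural in $L$. They are all injective when $(G,\lambda)$ is saturated.

A pro-$p$ group $P$ is \textit{Demushkin} if $\dim H^2(P,\F_p)=1$ and the cup product on $H^1(P,\F_p)$ is nondegenerate. Its rank is $\dim H^1(P,\F_p)$. We need two results on these groups.

\begin{thm}[Labute \cite{La} in countable rank, Bar-On and Nikolov \cite{BN} in general]\label{cd}
A Demushkin group of infinite rank has cohomological dimension $2$.
\end{thm}

Labute attaches invariants $q(P)$ and $s(P)$ to a Demushkin group of rank $\aleph_0$. If the abelianization of $P$ is torsion-free, then $q(P)=0$ by definition. In that case $H^1(P,\Z_p)\to H^1(P,\F_p)$ is onto, which gives $s(P)=0$ by \cite[Section 5]{La}.

\begin{thm}[Min\'a\v{c} and Ware \cite{MW}]\label{realization}
A Demushkin group of rank $\aleph_0$ with $q(P)\neq2$ and $s(P)=0$ is the absolute Galois group of a field.
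\end{thm}

Theorem \ref{realization} is used only for the last sentence of Theorem \ref{main}.

\section*{Perfect covers satisfying Hilbert 90}
We first explain why saturated groups are of interest.

\begin{prop}\label{H90}
If $(G,\lambda)$ is saturated, then $G$ satisfies Hilbert 90.
\end{prop}
\begin{proof}
Let $U$ be open and $n=km$, and consider $0\to\Z/k\to\Z/n\to\Z/m\to0$. The composite
\[H^2(U,\Z/k)\to H^2(U,\Z/n)\xrightarrow{\lambda^U_{\Z/n}}\Z/n\]
equals $\lambda^U_{\Z/k}$ followed by the inclusion $\Z/k\to\Z/n$, so it is injective. Thus the first arrow is injective, and the connecting map $H^1(U,\Z/m)\to H^2(U,\Z/k)$ is zero.
\end{proof}

The next lemma kills one class without creating an abelian quotient.

\begin{lem}\label{perfect step}
Let $(G,\lambda)$ be a perfect marked group and $M$ a finite $G$-module. Let $e\in H^2(G,M)$ satisfy $\lambda_M(e)=0$. Then there is a perfect cover $(G',\lambda')$ of $(G,\lambda)$, with finite abelian kernel, on which $e$ inflates to zero.
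\end{lem}
\begin{proof}
Let $E$ be the extension of $G$ by $M$ with class $e$. Let $G'$ be the closed commutator subgroup of $E$, and $G''$ that of $G'$. As $G$ is perfect, both map onto $G$. Hence $E=G''M$, so $E/G''$ is abelian and $G''=G'$. Thus $G'$ is perfect. The class $e$ vanishes on $E$, and therefore on $G'$.

It remains to extend $\lambda$. Put $M'=M\cap G'$, and let $e'\in H^2(G,M')$ be the class of
\[1\to M'\to G'\to G\to1.\]
The inclusion $M'\to M$ sends $e'$ to $e$. Since $[E,M]\subseteq M'$, the action of $G$ on $M/M'$ is trivial. As $G$ is perfect, we get
\[H^1(G,\Hom(M/M',\Q/\Z))=\Hom(G,\Hom(M/M',\Q/\Z))=0.\]
Taking invariants in the dual of $0\to M'\to M\to M/M'\to0$, we see that every $f'\in\Hom_G(M',\Q/\Z)$ extends to some $f\in\Hom_G(M,\Q/\Z)$. Then
\[\lambda(f'_*e')=\lambda(f_*e)=f(\lambda_M(e))=0.\]
By Lemma \ref{kernel}, $\lambda$ factors through the image of $H^2(G,\Q/\Z)$ in $H^2(G',\Q/\Z)$. Since $\Q/\Z$ is divisible, it extends from this image to a homomorphism $\lambda'$.
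\end{proof}

\begin{prop}\label{saturation}
Every perfect marked group $(R,\rho)$ of infinite weight $\mu$ has a perfect saturated cover of weight $\mu$ with prosolvable kernel.
\end{prop}
\begin{proof}
Call a cover \textit{admissible} if it is perfect, has weight $\mu$, and has prosolvable kernel. Composites of admissible covers are admissible.

Consider a well-ordered tower of at most $\mu$ admissible covers, each covering the earlier ones. The cohomology of its inverse limit is the direct limit of the cohomology groups. So the markings define a marking of the limit. The limit is admissible, since each of its finite quotients factors through a term of the tower, and the kernel is an inverse limit of prosolvable groups.

Now let $(H,\eta)$ be a perfect marked group of weight $\mu$. Every pair $(M,e)$, with $M$ a finite $H$-module and $e\in H^2(H,M)$, is inflated from a finite quotient of $H$. So up to isomorphism there are at most $\mu$ such pairs. List those with $\eta_M(e)=0$ as $(M_\alpha,e_\alpha)$, $\alpha<\mu$, allowing repetitions.

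We define covers $H_\alpha$, $\alpha\leq\mu$, by recursion, starting with $H_0=H$.
\begin{itemize}
\item The inflation of $e_\alpha$ to $H_\alpha$ is still sent to zero in the coinvariants of $M_\alpha$. Let $H_{\alpha+1}$ be the cover which Lemma \ref{perfect step} gives for this class.
\item At a limit ordinal take the inverse limit.
\end{itemize}
Then $H^+:=H_\mu$ is an admissible cover of $H$, and it kills $\ker\eta_M$ for every finite $M$.

Put $R_0=R$ and $R_{j+1}=R_j^+$, and let $(G,\lambda)$ be the limit of this sequence. Suppose that $e\in H^2(G,M)$ and $\lambda_M(e)=0$. The pair $(M,e)$ is inflated from a pair $(M,e_j)$ over some $R_j$, and $e_j$ is sent to zero in $M_{R_j}=M_G$. So $e_j$ vanishes on $R_{j+1}$, and $e=0$.
\end{proof}

We also need a starting point whose marking is nontrivial at every prime. Fix $n_0\geq5$. For each $n\geq n_0$ choose a prime $\ell_n\equiv1\pmod n$, and put
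\[S_n=\operatorname{PSL}_n(\F_{\ell_n}),\qquad S=\prod_{n\geq n_0}S_n.\]
Each $S_n$ is a nonabelian simple group containing the alternating group $A_n$. In particular $|S_n|\geq n!/2$, and every Sylow subgroup of $S$ is nontrivial.

\begin{lem}\label{start}
Let $Q$ be a perfect profinite group of weight at most $\mu$, let $c\in H^2(Q,\Q/\Z)$, and put $R=Q\times S^\mu$. Then $R$ is perfect of weight $\mu$, and it has a marking $\rho$ such that:
\begin{enumerate}
\item $\rho(\operatorname{Inf}c)$ has the same order as $c$.
\item $\rho_{\Z/m}:H^2(R,\Z/m)\to\Z/m$ is onto for every $m$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is clear. Let $e_n\in H^2(S_n,\Z/n)$ be the class of the central extension $\operatorname{SL}_n(\F_{\ell_n})$. Let $c_n\in H^2(S_n,\Q/\Z)$ be its image under $1\mapsto1/n$. Since $\operatorname{SL}_n(\F_{\ell_n})$ is perfect, the transgression $\Hom(\Z/n,\Q/\Z)\to H^2(S_n,\Q/\Z)$ is injective. So $c_n$ has order $n$.

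Inflate $c$ to $R$ from $Q$, and inflate the $e_n$ and $c_n$ from one fixed copy of $S$. Restricting to the factors shows that the sum $\langle c\rangle+\sum_n\langle c_n\rangle$ is direct. On this subgroup define $\rho(c)=1/\operatorname{ord}(c)$ and $\rho(c_n)=1/n$, and extend $\rho$ to $H^2(R,\Q/\Z)$.

Then $\rho_{\Z/n}(e_n)=1$. Given $m$, choose a multiple $n\geq n_0$ of $m$. By naturality, the image of $e_n$ in $H^2(R,\Z/m)$ is sent to $1$.
\end{proof}

\section*{Sylow subgroups and cohomological dimension}
Throughout this section $(G,\lambda)$ is saturated and $\lambda_{\Z/m}$ is onto for every $m$.

\begin{lem}\label{cup}
Let $U\leq G$ be open and $0\neq a\in H^1(U,\F_p)$. Then
\[a\cup H^1(U,\F_p)=H^2(U,\F_p).\]
\end{lem}
\begin{proof}
Let $U$ act on $L=\F_p^2$ by $u(x,y)=(x+a(u)y,y)$. This gives an exact sequence $0\to\F_p\to L\to\F_p\to0$, whose connecting map is, up to sign, the cup product with $a$.

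Since $a\neq0$, the submodule $\F_p$ maps to zero in $L_U$. As $\lambda^U_L$ is injective and natural in $L$, the map $H^2(U,\F_p)\to H^2(U,L)$ is zero. So the connecting map is onto.
\end{proof}

\begin{prop}\label{sylow}
Every $p$-Sylow subgroup $P$ of $G$ is a Demushkin group with torsion-free abelianization.
\end{prop}
\begin{proof}
The cohomology of $P$ is the direct limit of the cohomology of the open subgroups $U\supseteq P$. These have index prime to $p$, so all restriction maps in the system are injective on cohomology with coefficients in $\F_p$. Each $H^2(U,\F_p)$ contains $H^2(G,\F_p)\neq0$ and embeds in $\F_p$. Hence $\dim H^2(P,\F_p)=1$.

A nonzero element of $H^1(P,\F_p)$ is the restriction of some $a\in H^1(U,\F_p)$ with $U\supseteq P$ open. By Lemma \ref{cup} there is $b$ with $a\cup b\neq0$, and this product stays nonzero on $P$. So $P$ is Demushkin.

By Proposition \ref{H90} and passage to the limit, $H^1(P,\Z/p^{k+1})\to H^1(P,\Z/p^k)$ is onto for every $k$. Thus $\Hom(P,\Q_p/\Z_p)$ is divisible, and its dual is torsion-free.
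\end{proof}

\begin{prop}\label{iso}
Assume that all Sylow subgroups of $G$ have infinite rank. Then $\cd_p(G)=2$ for every $p$, and all the maps $\lambda^U_L$ are isomorphisms.
\end{prop}
\begin{proof}
The first claim follows from Proposition \ref{sylow} and Theorem \ref{cd}, since $\cd_p(G)$ is the cohomological dimension of a $p$-Sylow subgroup. Consequently $H^2(G,-)$ is right exact on finite modules.

By the definition of $\lambda^U_L$, it is enough to show that $\lambda_M$ is onto for every finite $G$-module $M$. Suppose first that $M=(\Z/n)[G/V]$ with $V$ open. The augmentation $M\to\Z/n$ is onto on $H^2$ and is an isomorphism on coinvariants. Since $\lambda_{\Z/n}$ is onto, so is $\lambda_M$.

A general $M$ is a quotient of a finite direct sum $\widetilde M$ of such modules. The map $\widetilde M_G\to M_G$ is onto, and the claim follows by naturality.
\end{proof}

We can now prove the two theorems.

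\begin{proof}[Proof of Theorem \ref{prescribed}]
Take $(R,\rho)$ from Lemma \ref{start}, and let $(G,\lambda)$ be the cover given by Proposition \ref{saturation}. Then $G$ is perfect of weight $\mu$ and maps onto $Q$. Since $\lambda$ extends $\rho$, the inflation of $c$ has the same order as $c$, and $\lambda_{\Z/m}$ is onto for every $m$. Proposition \ref{H90} completes property 1.

Let $P$ be a $p$-Sylow subgroup of $G$. It is Demushkin by Proposition \ref{sylow}, and its rank is at most the weight of $G$. It maps onto a $p$-Sylow subgroup of $S^\mu$, which is a product of $\mu$ nontrivial pro-$p$ groups. So its rank is $\mu$. This is property 4.

Property 2 now follows from Proposition \ref{iso}. Property 3 is trivial for $i=0$ and is Hilbert 90 for $i=1$. For $i\geq2$ it holds because the cohomology of $U$ with finite coefficients vanishes above degree $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
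Apply the construction above with $Q=1$, choosing $n_0$ so that $n_0!/2>N!$. We need to check property 5.

Let $T$ be a finite simple quotient of $G$. It is nonabelian since $G$ is perfect. The kernel of $G\to S^\mu$ is normal and prosolvable, so its image in $T$ is trivial. Hence $T$ is a quotient of $S^\mu$, and so it is one of the $S_n$. In particular $|T|>N!$. A proper open subgroup of index at most $N$ would give a nontrivial quotient of order at most $N!$, and hence a simple one. This is a contradiction.

Finally, suppose $\mu=\aleph_0$. By Proposition \ref{sylow} every Sylow subgroup $P$ has $q(P)=s(P)=0$, so Theorem \ref{realization} applies.
\end{proof}

\section*{Splitting of cohomology classes}
The classes of degree $2$ of our groups behave under restriction like the Brauer classes of a local field, although there is no abelian extension to split them.

\begin{prop}\label{splitting}
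Let $G$ be one of the groups constructed above, and let $V\leq U$ be open subgroups.
\begin{enumerate}
\item The corestriction $H^2(V,\Z/n)\to H^2(U,\Z/n)$ is an isomorphism. A class in $H^2(U,\Z/n)$ vanishes on $V$ if and only if its order divides $[U:V]$.
\item Every class in $H^2(U,\F_p)$ is the corestriction of a symbol.
\item No nonzero class in $H^2(G,\Z/n)$ is a sum of symbols, or vanishes on a normal subgroup with prosolvable quotient.
\end{enumerate}
\end{prop}
\begin{proof}
Under Shapiro's lemma, the corestriction is induced by the projection $(\Z/n)[G/V]\to(\Z/n)[G/U]$. This is an isomorphism on coinvariants, and hence on $H^2$ by Proposition \ref{iso}. The rest of 1 follows from $\operatorname{Cor}\circ\operatorname{Res}=[U:V]$.

Since $p$ divides the order of $U$, some open subgroup $V\leq U$ has a nonzero character $V\to\F_p$. By Lemma \ref{cup} every class in $H^2(V,\F_p)$ is a symbol, so 2 follows from 1.

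Since $G$ is perfect, $H^1(G,\Z/n)=0$ and the only prosolvable quotient of $G$ is trivial. This gives 3.
\end{proof}

There is no cohomology above degree $2$, so part 2 shows that $G$ and its open subgroups satisfy the conclusion of the Smoothness Conjecture.

\begin{proof}[Proof of Corollary \ref{icosahedral}]
The icosahedral embedding $A_5\to\operatorname{PGL}_2(\C)$ does not lift to $\operatorname{GL}_2(\C)$, since $A_5$ has no nontrivial representation of dimension $2$. Let $c\neq0$ be its obstruction in $H^2(A_5,\C^\times)=H^2(A_5,\Q/\Z)$. Now apply Theorem \ref{prescribed} to $Q=A_5$ and $c$.
\end{proof}

\begin{rem}\label{easy}
We describe the simpler examples mentioned in the introduction.

Let $\Z_3$ act on $\Z_2[\omega]\cong\Z_2^2$ through multiplication by a primitive cube root of unity $\omega$. Every open subgroup of $\Z_2[\omega]\rtimes\Z_3$ is either torsion-free abelian or has abelianization $\Z_3$. So this group satisfies Hilbert 90. With coefficients in $\F_2$ it has $H^1=0$ and $H^2\cong\F_2$, but it is metabelian.

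Next let $\Gamma\neq1$ be a finite perfect group of order prime to $p$, and let $L\neq0$ be a $\Z_p[\Gamma]$-lattice without invariants. Then $(L\oplus L^*)\rtimes\Gamma$ is perfect, has nonzero $H^2$ with coefficients in $\F_p$, and satisfies the Hilbert 90 condition for powers of $p$. For $p=2$ no such $\Gamma$ exists, by the Feit--Thompson theorem.
\end{rem}

Lemma \ref{cup} shows where the method stops. A nontrivial pro-$p$ group has a nonzero character, so if it is saturated then all its classes of degree $2$ with coefficients in $\F_p$ are symbols. We therefore leave the following case of the Smoothness Conjecture undecided.

\begin{question}
Let $P$ be a pro-$2$ group satisfying Hilbert 90. Is $H^2(P,\F_2)$ generated by corestrictions of symbols?
\end{question}

\begin{thebibliography}{99}
\bibitem{BN} T. Bar-On and N. Nikolov, \textit{Demushkin groups of uncountable rank}, arXiv preprint, 2023.
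\bibitem{DF} C. De Clercq and M. Florence, \textit{Lifting theorems and smooth profinite groups}, arXiv:1710.10631.
\bibitem{La} J. P. Labute, \textit{Demu\v{s}kin groups of rank $\aleph_0$}, Bull. Soc. Math. France 94 (1966), 211--244.
\bibitem{Me} A. S. Merkurjev, \textit{On the structure of the Brauer group of fields}, Izv. Akad. Nauk SSSR Ser. Mat. 49 (1985), 828--846.
\bibitem{MS} A. S. Merkurjev and A. A. Suslin, \textit{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 1011--1046.
\bibitem{MW} J. Min\'a\v{c} and R. Ware, \textit{Demu\v{s}kin groups of rank $\aleph_0$ as absolute Galois groups}, Manuscripta Math. 73 (1991), 411--421.
\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \textit{Cohomology of Number Fields}, 2nd ed., Springer, 2008.
\bibitem{Qu} C. Quadrelli, \textit{Galois-theoretic features for 1-smooth pro-$p$ groups}, arXiv:2004.12605.
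\bibitem{QW} C. Quadrelli and T. S. Weigel, \textit{Profinite groups with a cyclotomic $p$-orientation}, Doc. Math. 25 (2020), 1881--1916.
\bibitem{SZ} I. Snopce and P. Zalesskii, \textit{Right-angled Artin pro-$p$ groups}, arXiv:2005.01685.
\bibitem{Wu} T. W\"urfel, \textit{On a class of pro-$p$ groups occurring in Galois theory}, J. Pure Appl. Algebra 36 (1985), 95--103.
\end{thebibliography}
\end{document}
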